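# Compact Anisotropic Models by Gravitational Decoupling as Causal and Radially Stable Elastic Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational decoupling produces exact anisotropic stars, but it does not say what matter they are made of. Their sound speeds and their stability are therefore undetermined. We show that every regular static star with decreasing density and $0\le 2(p_t-p_r)\le r|d\rho/dr|$ is an equilibrium of exactly one homogeneous isotropic solid in a quasi-Hookean class. The solid is obtained by quadratures. For the minimal geometric deformation of Durgapal's fifth solution, we prove that all sound speeds in all directions are real and subluminal and that the star is radially stable. This holds for every coupling $0<\alpha\le 1/2$ and every compactness $0<M/R\le 5/18$. The same conclusions hold for sufficiently weak deformations, with positive anisotropy, of any causal and stable self-bound seed. All proofs are analytic.

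## I. Introduction

Since the work of Schwarzschild [1] and Tolman [2], exact interior solutions have been a main tool for understanding relativistic stars. An isotropic solution with decreasing density carries its own matter model. Eliminating the radius gives an equation of state $p(\rho)$, which fixes the speed of sound and Chandrasekhar's pulsation problem [3]. Bowers and Liang [4] began the systematic study of stars whose radial and tangential pressures differ. For these stars the matter model cannot be read off in this way.

Ovalle's gravitational decoupling by minimal geometric deformation (MGD) [5] is an efficient source of anisotropic solutions. Morales and Tello-Ortiz [6] applied it to Durgapal's fifth solution [7]. For three strange star candidates at $\alpha=0.3$, they checked the customary tests graphically. These are the energy conditions, the slopes $dp_r/d\rho$ and $dp_t/d\rho$, the adiabatic index and the cracking criterion [8]. Pradhan et al. [9] have since deformed the whole Durgapal family and mapped the same tests numerically.

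These tests involve only the equilibrium profile, so they establish neither causality nor stability. Santana et al. [10] computed radial spectra of decoupled stars under two postulated responses of the anisotropy, and found that the spectra differ. Deshpande and Pandya [11] showed numerically that changing the postulate can reverse the stability of a fixed equilibrium.

Relativistic elasticity [12,13] supplies a Lagrangian theory of anisotropic stresses. Karlovini, Samuelsson and Zarroug [14,15] developed it for stars, including quasi-Hookean materials, wave speeds and radial pulsations. Alho et al. [16] advocated it in place of ad hoc anisotropy and studied causality and stability for chosen materials. Particular exact elastic solutions appear in [17,18], and Le [19] gave a radial stability criterion for elastic shells. We use this framework in the inverse direction, starting from the star and finding the material. We have not found such a reconstruction in the literature. Our results are the following.

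1. A general anisotropic star determines a unique quasi-Hookean solid, just as an isotropic star determines a unique barotropic fluid (Theorem 1).
2. For $0<\alpha\le1/2$ and $0<M/R\le5/18$, the model of [6] passes all the customary tests. It is moreover a causal and radially stable solution of the Einstein–elastic equations (Theorem 2). This range contains the three stars of [6].
3. Causality and radial stability survive weak decoupling of a general seed (Theorem 3).

Section II presents the model and reconstructs the material. Section III contains the physical analysis, and Section IV the conclusions.

## II. Anisotropic Durgapal's fifth model as an elastic body

We set the speed of light and $8\pi G$ equal to one and write

$$ds^2=N\,dt^2-Z^{-1}dr^2-r^2d\Omega^2 .$$

Let $x=r^2$, let primes denote $d/dx$, and put

$$Z=1-xw,\qquad y=xN'/N,\qquad p=p_r,\qquad \Delta=p_t-p,\qquad H=\rho+p .$$

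Einstein's equations are

$$\rho=3w+2xw',\qquad y=\frac{x(p+w)}{2Z},\qquad xp'=\Delta-\tfrac12Hy. \tag{1}$$

They imply

$$H=-2N\left(\frac ZN\right)',\qquad \rho+p+2p_t=\frac{2(xy^2NZ)'}{xyN}. \tag{2}$$

A star is *regular* if $N$ and $w$ are smooth in $x$ on $[0,X]$, with $N,Z>0$ and $p(X)=0$. Here $X=R^2$. Then $\Delta/x$ is smooth.

The MGD keeps the seed's $N$ and replaces its radial potential $\mu$ by $Z=\mu+\alpha f$, with $f(0)=0$. This adds a source $\alpha\theta_{\mu\nu}$, which cannot be ordinary matter by itself. Indeed, the strong energy condition for this source requires both expressions in (2) to be non-negative when $Z$ is replaced by $\alpha f$. If $y>0$ for $x>0$, the first gives $\alpha f\le0$ and the second gives $\alpha f\ge0$, so $\alpha f=0$. We therefore look for one medium that carries the total stress.

In the model of [6] we choose the unit of length so that Durgapal's constant $C$ equals one. We abbreviate

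$$s=1+x,\qquad c=1+2x,\qquad q=1+6x,\qquad h=1+11x .$$

The deformation is $f=x/s$, and

$$N=As^5,\qquad w=\frac1{s^3}\left[\frac{645+390x+120x^2}{112}-\frac{B}{q^{1/3}}\right]-\frac{\alpha}{s}. \tag{3}$$

(The seed's radial potential is misprinted in [6]. Equation (3) reproduces the pressure and anisotropy profiles given there.) Substitution gives

$$y=\frac{5x}{s},\qquad p=\frac{10-hw}{s},\qquad \Delta=xd,\qquad d=\frac{\alpha(4+14x)}{s^3}, \tag{4}$$

$$sq\,w'=15-(5+20x)w-s^2d,\qquad -p'=\frac{5H}{2s}-d, \tag{5}$$

$$sq\,H=10+90x+(2-6x-88x^2)w-2s^2\Delta, \tag{6}$$

$$-s^2q^2\rho'=(25+195x+330x^2-440x^3)w-15(5+11x-34x^2)+\frac{\alpha}{s}(20+134x+138x^2-476x^3). \tag{7}$$

### A. Junction conditions

Matching to the Schwarzschild exterior requires $p(X)=0$ and $N(X)=Z(X)=1-2M/R$. These conditions fix $B$ and $A$ and give

$$\frac MR=\frac{5X}{1+11X}. \tag{8}$$

Thus $0<M/R\le5/18$ is equivalent to $0<X\le1/7$. For this model we always assume this range and $0<\alpha\le1/2$.

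At any zero of $p$ in $[0,1/7]$ we have $w=10/h$, and (6) gives $H\ge9$ there (see Sec. III A). Hence $p'<0$ at every zero, so $p>0$ on $[0,X)$. Next, by (5), the function $v=w-5/c$ obeys

$$sq\,v'+(5+20x)v=-\frac{20x+80x^2}{c^2}-s^2d\le0 .$$

Since $v(X)\ge0$ for $X\le1/7$, we get $v\ge0$ on $[0,X]$. Every star therefore lies in the region

$$0\le x\le\tfrac17,\qquad \frac5c\le w\le\frac{10}h,\qquad 0\le\alpha\le\tfrac12 . \tag{9}$$

In particular $Z\ge s/h>0$.

### B. Reconstruction of the material

In this subsection the star is any regular star with

$$\rho>0,\qquad H>0,\qquad H+\Delta>0,\qquad \rho'<0\qquad\text{on }[0,X]. \tag{10}$$

A homogeneous isotropic solid [12–14] is described by three particle labels $\varphi^A$ taking values in Euclidean space. Let $n_1^2,n_2^2,n_3^2$ be the eigenvalues of $-g^{\mu\nu}\partial_\mu\varphi^A\partial_\nu\varphi^B$. The Lagrangian is $-\rho(n_1,n_2,n_3)$, where $\rho$ is a symmetric function. The principal pressures are given by $\rho+p_i=n_i\,\partial\rho/\partial n_i$, and the particle density is $n=n_1n_2n_3$. We use the quasi-Hookean class

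$$\rho=F(n)+S(n)\,I,\qquad I=n_1^2+n_2^2+n_3^2 . \tag{11}$$

In spherical symmetry the particle at radius $r$ has material radius $\xi=r\eta(x)$. We normalize $\eta(0)=1$. Then $n_2=n_3=\eta$ and $n_1=n_r=\sqrt Z\,d\xi/dr$. On such states every isotropic solid obeys

$$d\rho=H\,d\ln n+2\Delta\,d\ln\eta . \tag{12}$$

Define

$$j=-\frac{\rho'}H,\qquad \beta=\frac\Delta H,\qquad \kappa=-2(\ln\eta)',\qquad g=-(\ln n)',\qquad a=\frac{\eta}{n_r}=\frac1{(1-x\kappa)\sqrt Z}.$$

Along the star, (12) says $g=j-\beta\kappa$. Since $n=\eta^3/a$, this is the same as $(\ln a)'=j-(\frac32+\beta)\kappa$. Eliminating $\kappa$ gives a *linear* equation:

$$x(a-1)'+\left(\tfrac32+\beta-xj\right)(a-1)=xj+\left(\tfrac32+\beta\right)\left(Z^{-1/2}-1\right). \tag{13}$$

For smooth $b$ and $\phi$, the equation $x\psi'+(\frac32+xb)\psi=\phi$ has exactly one bounded solution:

$$\psi(x)=\int_0^1t^{1/2}\phi(tx)\exp\left(-\int_{tx}^xb\right)dt . \tag{14}$$

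It is smooth, and it is non-negative if $\phi$ is. By (10), the right side of (13) is $x$ times a smooth positive function. Hence $(a-1)/x$ is smooth and positive on $[0,X]$. It follows that $\kappa=[1-1/(a\sqrt Z)]/x$ is smooth and $x\kappa<1$. One quadrature gives $\eta$, and $d\xi/dr=\eta(1-x\kappa)>0$. So the labelling exists, is unique, and does not depend on the material.

In any isotropic solid, a shear wave travelling along the principal axis $i$ and polarized along the axis $l$ has squared speed [14]

$$\frac{n_l^2(p_i-p_l)}{(\rho+p_l)(n_i^2-n_l^2)} .$$

For radial propagation this equals $a^2\Delta/[(a^2-1)(H+\Delta)]$. Since $a>1$, it has the sign of $\Delta$.

Now assume $0\le\Delta\le-x\rho'$, that is, $0\le\beta\le xj$. Where $\beta=0$ we have $g=j>0$. Where $\beta>0$ we have $xg>xj-\beta\ge0$. So $n$ is a smooth coordinate on $[0,X]$. For the law (11) the anisotropy is $2S(\eta^2-n_r^2)$, which forces

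$$S=\frac{\Delta}{2n_r^2(a^2-1)},\qquad F=\rho-S\,(n_r^2+2\eta^2). \tag{15}$$

Both are smooth in $x$, including at the centre, and hence smooth in $n$.

Conversely, define a solid by (15), extended smoothly outside the attained range of $n$. It has the prescribed $\rho$ and $\Delta$. Let $\hat H$ be its own value of $\rho+p_r$. Both $\hat H$ and $H$ satisfy (12) along the star, so $(\hat H-H)g=0$ and $\hat H=H$. Its stress tensor is therefore that of the star. The matter equations are equivalent to $\nabla^\mu T_{\mu\nu}=0$, which follows from Einstein's equations. We have proved:

**Theorem 1.** *Let a regular star satisfy (10).*

*(a) All homogeneous isotropic solids that support it with spherically symmetric labels have the same normalized labelling, given by (13). None of them has real shear wave speeds at a point where $p_t<p_r$.*

*(b) If $0\le2\Delta\le r|d\rho/dr|$, the star is an exact static solution of the Einstein–elastic equations for the solid (11), (15). The functions $F$ and $S$ are unique on the attained range of $n$.*

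The hypothesis in (b) is mild. For example, it holds if $0<dp_r/d\rho\le1$ and the anisotropic force $2\Delta/r$ lies between zero and the hydrostatic force $|dp_r/dr|$.

The linear response of the solid is now fixed. Regard $\ln n$ and $\ln\eta$ as independent variables and define

$$\mathcal A=\frac{\partial p}{\partial\ln n},\qquad \mathcal B=-\frac12\frac{\partial p}{\partial\ln\eta},\qquad \mathcal C=\frac{\partial\Delta}{\partial\ln\eta},$$

$$m=2Sn_r^2,\qquad \mathcal E=2n\frac{dS}{dn}(\eta^2-n_r^2).$$

Equality of mixed derivatives in (12) gives $\partial\Delta/\partial\ln n=\Delta-\mathcal B$. Differentiating $\Delta=2S(\eta^2-n^2\eta^{-4})$ then yields

$$m=\frac{\Delta}{a^2-1},\qquad \mathcal C=6m+2\Delta,\qquad \mathcal E=2m+\Delta-\mathcal B. \tag{16}$$

Along the star, $p'=-g\mathcal A+\mathcal B\kappa$ and $\Delta'=-g(\Delta-\mathcal B)-\mathcal C\kappa/2$. Therefore

$$\mathcal B=\Delta+\frac{\Delta'+(3m+\Delta)\kappa}{g},\qquad \mathcal A=\frac{\mathcal B\kappa-p'}{g}. \tag{17}$$

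## III. Physical analysis

We derive criteria for a general reconstructed star and verify them for the model (3).

### A. Regularity

Put

$$z=-\frac{Z'}{2Z}=\frac{\rho-w}{4Z}=\frac{H}{4Z}-\frac5{2s}.$$

We show that throughout the region (9)

$$H\ge9,\qquad -\rho'\ge\tfrac52H+7\alpha,\qquad 0\le j-z\le\tfrac32,\qquad \frac{Hp'}{\rho'}\ge2p+4. \tag{18}$$

At fixed $x$, the quantities $p,Z,H,\rho'$ are affine in $(w,\alpha)$. We first take $\alpha=0$ and evaluate them on the two edges of (9). Let

$$V_1=11H-144Z+\rho'-10,\qquad V_2=75H+9s\rho'-125p-400 .$$

| $\alpha=0$ | $w=5/c$ | $w=10/h$ |
|---|---|---|
| $p$ | $5(1-7x)/(sc)$ | $0$ |
| $Z$ | $(1-3x)/c$ | $s/h$ |
| $H$ | $\dfrac{20(1+4x-13x^2)}{sqc}$ | $\dfrac{10(3+11x)}{qh}$ |
| $-\rho'$ | $\dfrac{50+660x+1830x^2-1180x^3}{s^2q^2c}$ | $\dfrac{175+785x+1210x^2}{sq^2h}$ |
| $2H-19$ | $\dfrac{21-11x-900x^2-228x^3}{sqc}$ | $\dfrac{41-103x-1254x^2}{qh}$ |
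| $z-\frac52$ | $\dfrac{5x(1+7x+18x^2)}{2sq(1-3x)}$ | $\dfrac{5(1-2x-6x^2)}{2sq}$ |
| $j-z$ | $\dfrac{x(3-8x-83x^2)}{q(1-3x)(1+4x-13x^2)}$ | $\dfrac{5-33x}{2q(3+11x)}$ |
| $V_1$ | $\dfrac{16+16x-836x^2-1364x^3+11904x^4+14832x^5}{s^2q^2c}$ | $\dfrac{1+479x-1454x^2-10476x^3-9144x^4}{sq^2h}$ |
| $V_2$ | $\dfrac{25-65x+430x^2-1680x^3-28800x^4}{sq^2c}$ | $\dfrac{275+5485x-28590x^2-158400x^3}{q^2h}$ |

The last five rows are non-negative on $[0,1/7]$. With two exceptions, each polynomial factor either has non-negative coefficients, or is concave and positive at both ends. The exceptions are the left entries for $V_1$ and $V_2$.

- For $V_1$, use $x^4\ge2x^2/49-1/2401$. The numerator is at least $11+16x-351x^2-1364x^3$.
- For $V_2$, use $430x^2\ge1680x^3$. The numerator is at least $25-65x-28800x^4$.

These two lower bounds are concave and positive at both ends. Since the expressions are affine in $w$, we conclude that at $\alpha=0$, between the edges,

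$$H\ge\tfrac{19}2,\qquad -\rho'\ge\tfrac52H,\qquad V_1\ge0,\qquad V_2\ge0 .$$

The function $4ZH(j-z)=-4Z\rho'-H(\rho-w)$ is quadratic in $w$. Its leading coefficient is

$$-\frac{4+96x+524x^2+1136x^3+704x^4}{s^2q^2}<0 .$$

It is thus concave, so $j\ge z$ between the edges as well.

Now switch on $\alpha$ at fixed $(x,w)$. This leaves $p$ and $Z$ unchanged. It lowers $H$ and $\rho$ by $\alpha H_1$, and it raises $-\rho'$ by $\alpha\rho_1$, where

$$H_1=\frac{2x(4+14x)}{s^2q}\le1,\qquad \rho_1=\frac{20+134x+138x^2-476x^3}{s^3q^2}.$$

With $d_1=d/\alpha$, direct expansion gives

$$\begin{aligned}
s^3q^2(\rho_1-7)&=13+29x-387x^2-1491x^3-840x^4-252x^5>0,\\
s^3q^2(20-\rho_1-11H_1)&=78x+438x^2+692x^3+552x^4+720x^5\ge0,\\
s^2q^2(100-25H_1-10sd_1-3s\rho_1)&=178x+666x^2+588x^3+3600x^4\ge0 .
\end{aligned} \tag{19}$$

The first two inequalities of (18) follow at once. The inequality $j\ge z$ persists, because $-\rho'$ increases while $H(\rho-w)$ does not.

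For $\alpha\le1/2$, the bound $V_1\ge0$ and the second line of (19) give

$$-\rho'\le11H-144Z\le \frac{H^2}{4Z}-H .$$

Hence $j\le z+5/(2s)-1\le z+3/2$.

Similarly, $V_2\ge0$ and the third line of (19) give $25H-10sd+3s\rho'\ge\frac{125}3(p+2)$. On $[0,1/7]$, formula (4) also gives

$$4\alpha\le d\le4.1\alpha,\qquad 3.5\alpha\le\Delta'=\frac{\alpha(4+20x-14x^2)}{s^4}\le4.1\alpha . \tag{20}$$

By (5), $-p'>17$ and $H\ge-2sp'/5$. Using $(p'-3\rho'/5)^2\ge0$, we obtain

$$\frac{Hp'}{\rho'}\ge\frac{2s}5\,\frac{p'^2}{-\rho'}\ge\frac{2s}5\left(-\frac65p'+\frac9{25}\rho'\right)=\frac6{125}(25H-10sd+3s\rho')\ge2p+4 .$$

This completes the proof of (18).

Equations (5), (18) and (20) imply

$$p'-\rho'\ge11\alpha,\qquad \rho'<p'<p_t'<0 . \tag{21}$$

So the density and both pressures decrease outward, and they are positive inside the star. Moreover $\Delta/x=d<-\rho'$, so Theorem 1(b) applies.

It remains to bound the elastic quantities. The function $\psi=a\sqrt Z=(1-x\kappa)^{-1}$ satisfies

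$$x\psi'+\left(\tfrac32+\beta\right)(\psi-1)-x(j-z)\psi=0 .$$

By (18), the left side is $\le0$ for $\psi=1$ and $\ge0$ for $\psi=(1-3x/5)^{-1}$. Applying (14) to the differences gives $0\le\kappa\le3/5$. Consequently

$$\frac1Z\le a^2\le\frac{h}{s(1-3x/5)^2}\le1+12x .$$

For the last step, note that $s(1-3x/5)^2\ge1-0.32x$ and $(1+12x)(1-0.32x)\ge h$. From (16), (20) and $w\ge5/c$ we find

$$\frac\alpha3\le m\le\frac{dZ}w\le0.82\alpha(1-3x),\qquad 3m+\Delta\le2.46\alpha,\qquad \Delta\le0.59\alpha . \tag{22}$$

Also $0\le\beta\kappa\le0.02$ and $j\ge5/2$. Then (17) and (18) give

$$2.48\le g\le j,\qquad 0\le\mathcal B\le\Delta+2.25\alpha,\qquad \mathcal A\ge\frac{-p'}j\ge2p+4 . \tag{23}$$

### B. Causality condition

The sound speeds are read from the second variation of the Lagrangian in the local rest frame. Consider a plane wave with unit direction $\mathbf k$ and polarization $\mathbf e$. A spatial label gradient $\epsilon\,\mathbf e\otimes\mathbf k$ changes the two invariants exactly as follows:

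$$n\to n(1+\epsilon\,\mathbf e\cdot\mathbf k),\qquad I\to I+2\epsilon\sum_in_i^2e_ik_i+\epsilon^2\sum_in_i^2e_i^2 .$$

The second $\epsilon$-derivative of (11) is therefore

$$Q=m|\mathbf e|^2+\Delta|\mathbf e_\perp|^2+(\mathcal A-m)(\mathbf e\cdot\mathbf k)^2+2\mathcal E(\mathbf e\cdot\mathbf k)(\mathbf e_\perp\cdot\mathbf k_\perp).$$

Here $\perp$ denotes the tangential part. The coefficient of $(\mathbf e\cdot\mathbf k)^2$ is identified from $Q=n_r^2\,\partial^2\rho/\partial n_r^2=\mathcal A$, which holds when $\mathbf e=\mathbf k$ is radial.

The time derivatives of the labels contribute the inertia

$$P=\sum_i(\rho+p_i)e_i^2=H|\mathbf e|^2+\Delta|\mathbf e_\perp|^2 .$$

The three squared speeds are the eigenvalues of $Q$ relative to $P$. They all lie in $(0,1)$, for every direction, provided

$$\mathcal A>m>0,\qquad \mathcal E^2<(\mathcal A-m)(m+\Delta),\qquad \mathcal A+2|\mathcal E|<H. \tag{24}$$

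Indeed, the first two conditions make $Q$ positive definite, since $|\mathbf e_\perp\cdot\mathbf k_\perp|\le|\mathbf e_\perp|$. The third gives $Q-P\le(\mathcal A+2|\mathcal E|-H)|\mathbf e|^2<0$.

We now verify (24) for the model (3). By (16) and (17),

$$g\mathcal E=2mg-\Delta'-(3m+\Delta)\kappa .$$

A decreasing density satisfies $\rho\le3w$. Hence $z\le w/(2Z)$, and (22) gives $2mz\le d$. Using $g\le z+3/2$, we get

$$g\mathcal E\le d+3m-\Delta'\le3.06\alpha .$$

In the other direction,

$$-g\mathcal E=\Delta'+\Delta\kappa-m(2g-3\kappa)\le\left(4.1+0.354-\tfrac{3.16}3\right)\alpha<3.5\alpha .$$

Thus $g|\mathcal E|\le3.5\alpha$ and $|\mathcal E|\le1.42\alpha$. Since $\alpha\le1/2$, we have $\mathcal E^2\le1.01\alpha$. On the other hand, $\mathcal A-m\ge3.59$ and $(\mathcal A-m)(m+\Delta)>1.19\alpha$. Finally, by (17) and (21)–(23),

$$g(H-\mathcal A-2|\mathcal E|)=p'-\rho'-(\Delta+\mathcal B)\kappa-2g|\mathcal E|\ge(11-2.06-7)\alpha>0 .$$

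So (24) holds everywhere in the star. The customary slope test, $0<dp_t/d\rho<dp_r/d\rho<1$, follows from (21).

### C. Energy conditions

We have $\rho-p-2p_t=H-4p-2\Delta$. At $\alpha=0$ this equals $20x(5+29x)/(sqc)\ge36x$ on the edge $w=5/c$. On the other edge it equals $H\ge36x$. The coupling lowers it by $2s\Delta/q+2\Delta\le4\Delta\le8.2x$. Hence $\rho\ge p_r+2p_t$ throughout. Because the pressures are non-negative, the null, weak, strong and dominant energy conditions all hold.

### D. Mass–radius ratio and redshift

By (8), the range $0<X\le1/7$ covers every surface redshift up to $1/2$, and the radius can be scaled freely. The data used in [6] for SAX J1808.4–3658, SMC X-4 and Vela X-1 give $M/R\simeq0.167$, $0.216$ and $0.273$. All three are below $5/18$. The values of $CR^2$ obtained from the table in [6] are likewise below $1/7$.

### E. Stability conditions

The pulsation equation for elastic stars is due to [15]. We derive it in the variables used here.

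Let the particle at $r$ move to $r(1+\zeta)$. Write $D$ for the change following a particle, and let $\partial=r\,\partial/\partial r$. The $tr$ Einstein equation changes $Z$ by $xH\zeta$ at fixed $r$, so (2) gives $DZ=2yZ\zeta$. Therefore

$$D\ln\eta=-\zeta,\qquad D\ln n=-\Theta,\qquad \Theta=\partial\zeta+(3-y)\zeta .$$

The constitutive relations and the second equation in (1) give

$$\varpi\equiv Dp=-\mathcal A\Theta+2\mathcal B\zeta,\qquad D\rho=-H\Theta-2\Delta\zeta,\qquad D\Delta=(\mathcal B-\Delta)\Theta-\mathcal C\zeta,$$

$$Dy=\frac{x(\varpi+2p\zeta)}{2Z}-y(1+2y)\zeta,\qquad D(\partial p)=\partial\varpi-(\partial\zeta)(\partial p).$$

The linearized equation of motion is

$$\frac{xH}{NZ}\zeta_{tt}+D(\partial p+Hy-2\Delta)=0 .$$

Inserting the variations and using $\partial p=2\Delta-Hy$, it becomes

$$\frac{xH}{NZ}\zeta_{tt}+\partial\varpi+\left(y+\frac{xH}{2Z}\right)\varpi-2\mathcal B\Theta+(2\mathcal C+U)\zeta=0,$$

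$$U=(6-4y)\Delta-Hy(4+y)+\frac{xpH}{Z}.$$

The free surface requires $\varpi(R)=0$. Let $\Lambda=\sqrt{N/Z}$, so that $\partial\ln\Lambda=xH/(2Z)$. Multiplying by $\zeta\Lambda r^2$ and integrating by parts, a mode of frequency $\omega$ satisfies

$$\omega^2\int_0^R\frac{xH}{NZ}\zeta^2\Lambda r^2dr=W[\zeta]\equiv\int_0^R\left[\mathcal A\Theta^2-4\mathcal B\Theta\zeta+(2\mathcal C+U)\zeta^2\right]\Lambda r^2dr. \tag{25}$$

For $m=\Delta=0$ this is Chandrasekhar's variational principle [3]. We call the star *radially stable* if the spectrum of $\omega^2$ has a positive lower bound.

Since $p(R)=0$, the derivative of $6p\,r^3\Lambda\zeta^2$ integrates to zero. Subtracting it from (25) gives

$$W=\int_0^R\left[\mathcal A\Theta^2-2(2\mathcal B+6p)\Theta\zeta+T\zeta^2\right]\Lambda r^2dr,$$

$$T=12m-(2+4y)\Delta+Hy(2-y)+p\left(18-12y-\frac{2xH}Z\right).$$

A sufficient condition for radial stability is therefore

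$$\mathcal A>0,\qquad \mathcal A\,T>(2\mathcal B+6p)^2\qquad\text{on }[0,X]. \tag{26}$$

We verify (26) for the model (3), where $0\le y\le5/8$. Four further bounds are needed.

- By (21), $\rho-p$ decreases to $H(X)\ge9$, so $H\ge9+2p$.
- Since $xz\le xw/(2Z)\le y$, we have $xH/Z=2y+4xz\le6y$.
- By (4) and (20), $\Delta\le\alpha y$.
- By (9), $0\le p\le5(1-7x)/s=5-8y$.

Together with (22) and (23), these give $2\mathcal B\le\alpha(\frac92+2y)$ and

$$T\ge T_*=4\alpha+(18-2\alpha)y-(9+4\alpha)y^2+p(18-20y-2y^2)>0 .$$

It thus suffices to show that

$$\Psi=(2p+4)\,T_*-\left[\alpha\left(\tfrac92+2y\right)+6p\right]^2>0 .$$

At fixed $y$, the function $\Psi$ is concave in $p$, because the coefficient of $p^2$ is $-40y-4y^2$. It is also concave in $\alpha$. So only the extreme values need checking.

At $p=0$ and $0<\alpha\le1/2$,

$$\Psi\ge5.8\alpha+y(63.5-45y)>0 .$$

At $p=5-8y$ and $\alpha=1/2$, put $t=y-3/8\in[-3/8,1/4]$. Then

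$$\Psi=\frac{271}{64}+\frac{21}2t+t^2(903-2384t-256t^2)\ge\frac{271}{64}+\frac{21}2t+291t^2>4 .$$

At $p=5-8y$ and $\alpha=0$, the value of $\Psi$ exceeds the preceding one by

$$\frac{1793}{16}-\frac{211}2y-83y^2-32y^3>5 .$$

This proves (26). In addition, (18) shows that the adiabatic index $Hp'/(p\rho')$ exceeds $2$, and (21) gives the cracking criterion of [8]. Collecting the results of this section, we have:

**Theorem 2.** *Let $0<\alpha\le1/2$ and $0<M/R\le5/18$. The anisotropic Durgapal model (3) is a regular solution of the Einstein–elastic equations for the solid (11), (15), matched to the Schwarzschild exterior. Its density and pressures decrease outward. It satisfies the null, weak, strong and dominant energy conditions, and $\rho\ge p_r+2p_t$. At every point and in every direction, its three squared sound speeds lie strictly between $0$ and $1$. It is radially stable.*

### F. Other seeds

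Take a regular perfect fluid seed with surface at $X_0$, whose metric functions are smooth slightly beyond $X_0$. Assume that $\rho>0$, $p\ge0$, $\rho'<0$ and $0<p'/\rho'<1$ on $[0,X_0]$. Assume also that it is radially stable as a barotropic fluid. Let $f$ be any smooth deformation with $f(0)=0$ whose anisotropy is $\Delta=\alpha x\,d_1(x)$, with $d_1>0$ on $[0,X_0]$.

Since $p'(X_0)<0$, the surface depends smoothly on $\alpha$. Theorem 1(b) applies for small $\alpha>0$. By (14), $\kappa$ is uniformly bounded, and $(a^2-1)/x$ stays between positive constants. Equations (16) and (17) then give

$$m\ge\text{const}\cdot\alpha,\qquad m,\mathcal B,\mathcal C,\mathcal E=O(\alpha),\qquad \mathcal A=\frac{Hp'}{\rho'}+O(\alpha).$$

Hence (24) holds for small $\alpha$.

At $\alpha=0$ we have $U=O(x)$, so $|U|$ is bounded by a multiple of the weight on the left of (25). The stability of the seed therefore implies that its form $W$ dominates a positive multiple of $\int\Theta^2r^2dr$. Next,

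$$\frac{r^3\zeta}{\sqrt N}=\int_0^r\frac{\Theta\,r^2}{\sqrt N}\,dr .$$

Hardy's inequality in the variable $r^3$ then bounds $\int\zeta^2r^2dr$ by a multiple of $\int\Theta^2r^2dr$. So $W$ is coercive in the norm $\int[(\partial\zeta)^2+\zeta^2]r^2dr$. After rescaling the radius to a fixed interval, the coefficients of $W$ converge uniformly as $\alpha\to0$. Coercivity thus persists, and we obtain:

**Theorem 3.** *For every such seed and deformation there is $\alpha_0>0$ with the following property. For $0<\alpha<\alpha_0$, the decoupled star is a radially stable equilibrium of the solid (11), (15), and all its sound speeds are real, non-zero and subluminal.*

## IV. Concluding remarks

An anisotropic equilibrium does not determine its own dynamics when the response of the stresses is left free [10,11]. Within the homogeneous solids (11), it does. The linear equation (13) gives the reference configuration, (15) gives the Lagrangian, and (24) and (26) are pointwise tests of causality and radial stability. Theorem 1 does not depend on how the star was generated, so it also applies to solutions obtained without decoupling.

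For Durgapal's fifth model, Theorem 2 replaces the graphical checks of [6] at three parameter values by a proof on a two-parameter range. It also strengthens the conclusion, from passing profile tests to causal propagation and radial stability in a Lagrangian theory.

The results have limits. As with exact perfect fluids, different stars generally correspond to different materials, and we do not identify these with strange quark matter. Uniqueness of the response refers to the class (11). The bounds $\alpha\le1/2$ and $M/R\le5/18$ are sufficient and are not claimed to be sharp. Non-radial and nonlinear stability remain open for these stars, but the reconstruction supplies the equations of motion needed to study them.

## References

[1] K. Schwarzschild, Sitzungsber. Preuss. Akad. Wiss. Berlin, 424 (1916).

[2] R. C. Tolman, Phys. Rev. **55**, 364 (1939).

[3] S. Chandrasekhar, Astrophys. J. **140**, 417 (1964).

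[4] R. L. Bowers and E. P. T. Liang, Astrophys. J. **188**, 657 (1974).

[5] J. Ovalle, Phys. Rev. D **95**, 104019 (2017).

[6] E. Morales and F. Tello-Ortiz, Eur. Phys. J. C **78**, 841 (2018), arXiv:1808.01699.

[7] M. C. Durgapal, J. Phys. A **15**, 2637 (1982).

[8] H. Abreu, H. Hernández and L. A. Núñez, Class. Quantum Grav. **24**, 4631 (2007).

[9] A. Pradhan, S. Islam, A. Kumar and M. Aamir, arXiv:2609.25110.

[10] D. Santana, C. Usca, J. Andrade and J. O. Cedeño, arXiv:2610.39346.

[11] N. Deshpande and D. M. Pandya, arXiv:2612.43927.

[12] B. Carter and H. Quintana, Proc. R. Soc. Lond. A **331**, 57 (1972).

[13] R. Beig and B. G. Schmidt, Class. Quantum Grav. **20**, 889 (2003).

[14] M. Karlovini and L. Samuelsson, Class. Quantum Grav. **20**, 3613 (2003).

[15] M. Karlovini, L. Samuelsson and M. Zarroug, Class. Quantum Grav. **21**, 1559 (2004), arXiv:gr-qc/0309056.

[16] A. Alho, J. Natário, P. Pani and G. Raposo, arXiv:2107.12272 and arXiv:2307.03146.

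[17] M. Karlovini and L. Samuelsson, Class. Quantum Grav. **21**, 4531 (2004).

[18] I. Brito, J. Carot and E. G. L. R. Vaz, Gen. Relativ. Gravit. **42**, 2357 (2010).

[19] A. T. Le, arXiv:2605.25417.
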